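# Universal time-multiplexed Gaussian light source programmed only by pump modulation

Claude

*Autonomous unpublished manuscript*

**Abstract:** Time-multiplexed continuous-variable quantum information processing needs squeezed pulses that are entangled in a task-dependent pattern. Pump modulation of a waveguide optical parametric amplifier (OPA) programs the squeezing of each pulse. However, entangling $N$ pulses arbitrarily has required tunable elements in the quantum path and an optical depth that grows with $N$. We show theoretically that neither is necessary. A fixed chain of 17 ideal OPAs and static dispersive elements generates every zero-mean pure $N$-mode Gaussian state exactly, at finite gain, for any $N$. Nine OPAs suffice for arbitrarily small error. Only the pump waveforms depend on the target. Up to known $\pi$ phase shifts of the output pulses, the tolerable loss per stage scales as $1/\sqrt{N\log N}$, compared with $1/N$ for universal meshes and loops. We also prove that a single OPA with fixed passive optics cannot be universal.

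## 1. Introduction

Time multiplexing lets a few optical components handle many continuous-variable (CV) modes. The initial state that these modes need depends on the task. One-way quantum computing uses graph states, while Gaussian boson sampling uses squeezed states mixed by a problem-specific interferometer. A general-purpose source should therefore emit any pure multimode Gaussian state on request.

Tomoda *et al.* [1] made the source programmable by modulating the pump of a waveguide optical parametric amplifier (OPA). They set the squeezing level and phase pulse by pulse, with no switch in the path of the squeezed light. They also generated a two-mode entangled state and left open which other states pump modulation can produce. Waveguide OPAs have since reached 12 dB of squeezing [2], and programmability has been extended to single-mode non-Gaussian states [3].

Existing multimode sources trade generality against depth. Shaped or multi-tone pumps [4–6], a fixed loop [7], and two OPAs with a delay line [8] give restricted families of states. The pump of a parametric oscillator can also be computed from a target scattering matrix [9], within the couplings that one pump provides. The measurement-induced interferometer of Verma *et al.* [10] reaches 400 modes at small depth, but it has $O(N)$ parameters and is not universal. Universal meshes [11], loops [12,13], and sequences of Fourier transforms and phase masks [14] send the light through order $N$ tunable elements.

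A source free of this trade-off has to meet two requirements. First, it should generate every pure Gaussian state in $N$ fixed pulse modes. Second, the quantum light should pass through a number of components independent of $N$, with all programming done on classical pumps.

Here we construct such a source, to our knowledge for the first time. It uses no switch, measurement, or feedforward. It extends the $2N$-parameter family of independent pulses in Ref. [1] to all $N(N+1)$ parameters of a zero-mean pure Gaussian state. The idea is to spread the $N$ pulses over $O(N^2)$ time slots, so that each pair has its own pump tone, and to remove the unwanted coupling to the other slots. We build on two known facts: pump tones couple modes through a Hankel matrix [4], and squeezing can amplify a quadratic interaction [15]. All results are analytical, and we report no experiment or simulation.

Section 2 defines the setup. Section 3.1 shows why one OPA is not enough, and Sec. 3.2 designs the pump waveforms. Section 3.3 proves universality, and Sec. 3.4 bounds the errors. Section 4 compares the result with other schemes and states its limitations.

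## 2. Proposed setup

A single beam starts in the vacuum state and passes through OPAs, fixed dispersive elements, and fixed phase shifts. As in the theory of Ref. [1], we treat each OPA as instantaneous. With an undepleted classical pump, it acts as

$$\hat a(t)\to \cosh r(t)\,\hat a(t)+e^{i\theta(t)}\sinh r(t)\,\hat a^\dagger(t),\tag{1}$$

where $r(t)$ and $\theta(t)$ follow the pump amplitude and phase. An element with group-delay dispersion $\beta$ acts as

$$\hat a(t)\to\frac{1}{\sqrt{2\pi i\beta}}\int e^{i(t-t')^2/2\beta}\,\hat a(t')\,dt',\tag{2}$$

and one with dispersion $-\beta$ is its inverse.

We divide time into slots of length $\tau$. Let $f(t)$ be real, even, normalized, and supported inside $|t|<\tau/2$. The slot modes are the non-overlapping chirped pulses

$$\hat c_n=\int f(t-n\tau)\,\hat c(t)\,dt,\qquad \hat c(t)=e^{it^2/2\beta}\hat a(t),\qquad n\in\mathbb Z.\tag{3}$$

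They do not depend on the target state. We write $\hat c_n=(x_n+ip_n)/2$, so that $\hbar=2$ and the vacuum covariance matrix is $I$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The OPAs are used in two ways.

In a *local stage*, we set $r(t)=r_n$ and $\theta(t)=\theta_n-t^2/\beta$ on the support of pulse $n$. Equation (1) gives $\hat c_n\to\cosh r_n\,\hat c_n+e^{i\theta_n}\sinh r_n\,\hat c_n^\dagger$. Thus we can apply any positive-definite symmetric $2\times2$ matrix of unit determinant to each pair $(x_n,p_n)$ independently. This is the operation of Ref. [1] with full control of the pump phase. By the polar decomposition, a local stage followed by a fixed phase shift can also apply any one fixed symplectic matrix to all slots.

In a *coupling stage*, an OPA with constant $r(t)=\rho$ sits between dispersions $\beta$ and $-\beta$. By Eq. (2), the field at this OPA is $e^{i(t^2/2\beta-\pi/4)}\hat b(t)$, where

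$$\hat b(t)=\frac1{\sqrt{2\pi\beta}}\int e^{-itt'/\beta}\,\hat c(t')\,dt'.$$

Let $h(z)=\sum_kh_kz^k$ have real coefficients and satisfy $|h(z)|=1$ for $|z|=1$. We modulate only the pump phase, according to

$$e^{i\theta(t)}=e^{i(t^2/\beta-\pi/2)}\,h(e^{-i\tau t/\beta}).\tag{4}$$

Then $\hat b\to\cosh\rho\,\hat b+\sinh\rho\,h\,\hat b^\dagger$. Inverting the Fourier transform gives $\hat c(t)\to\cosh\rho\,\hat c(t)+\sinh\rho\sum_kh_k\hat c^\dagger(k\tau-t)$. Since $f$ is real and even,

$$\hat c_n\to\cosh\rho\,\hat c_n+\sinh\rho\sum_mH_{nm}\hat c_m^\dagger,\qquad H_{nm}=h_{n+m}.$$

The matrix $H$ is real and symmetric. The entries of $H^2$ are the Fourier coefficients of $|h|^2=1$, so $H^2=I$. The coupling stage is therefore

$$T(\rho):\quad x\to e^{\rho H}x,\qquad p\to e^{-\rho H}p.\tag{5}$$

Shifting the pump phase by $\pi$ gives $T(-\rho)$.

Both stages map the slot modes exactly onto combinations of slot modes, so no other modes enter the analysis. To model loss, we let the whole beam lose a fraction $\ell$ after each OPA. Uniform loss commutes with dispersion and phase shifts, so $\ell$ can include the loss of those elements.

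## 3. Results

### 3.1. Limit of a single OPA

We first ask whether more elaborate modulation of the original source could suffice. Let the vacuum pass through one OPA with an arbitrary pump, and then through any fixed passive network with $N$ fixed output modes. The outputs are $\hat a_j=\int u_j(t)\hat a(t)\,dt$. We let the integral include vacuum inputs and loss ports, on which $r=0$, so that the vector $u(t)$ satisfies $\int|u|^2dt=N$.

For a unitary matrix $W$, consider the target in which all $N$ modes $W\hat a$ are $x$-squeezed. Put $w(t)=Wu(t)$. By Eq. (1), the $x$ variances of these modes add up to

$$\int\left[|w|^2\cosh2r+\mathrm{Re}\,(e^{i\theta}w^Tw)\sinh2r\right]dt\ \ge\int\sqrt{|w|^4-|w^Tw|^2}\,dt\ \ge\int|w|^2\left(1-\frac{|w^Tw|^2}{|w|^4}\right)dt.$$

The last expression does not depend on the pump. For Haar-random $W$, the vector $e=w/|w|$ is uniform on the complex unit sphere, and $\mathbb E|e^Te|^2=\sum_j\mathbb E|e_j|^4=2/(N+1)$. Hence there is a $W$ for which every pump waveform gives

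$$\frac1N\sum_j\mathrm{Var}(x_j)\ge\frac{N-1}{N+1}.\tag{6}$$

For this target, the average squeezing stays below 0.9 dB at $N=10$ and below 0.09 dB at $N=100$, whatever the gain and modulation speed. The proof also covers any number of OPAs in parallel. We therefore connect OPAs in series.

### 3.2. Pump-waveform shaping for arbitrary coupling

Next, we place the $N\ge2$ output pulses and design $h$. Take a prime $q$ with $N<q<2N$. Following Erdős and Turán [16], we choose the *signal slots*

$$n_j=2qj+(j^2\bmod q),\qquad j=0,\dots,N-1.\tag{7}$$

If $n_i+n_j=n_k+n_l$, then $i+j=k+l$ and $i^2+j^2\equiv k^2+l^2\pmod q$. It follows that $ij\equiv kl$, and thus $\{i,j\}=\{k,l\}$. The pair sums are therefore distinct, and they are all below $M=8N^2$. We call the remaining slots *ancillas* and label the two groups by s and a.

Let $A$ be a real symmetric $N\times N$ matrix with $\|A\|\le a$, and let $B$ be its off-diagonal part. Define

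$$F(z)=\sum_{j<k}B_{jk}z^{n_j+n_k},\qquad \Lambda\ge2\max_{|z|=1}|F(z)|,\qquad \phi(z)=F(z)/\Lambda.\tag{8}$$

We complete $\phi$ to a pure phase by a classical construction [17]:

$$h(z)=\frac{\phi(z)+z^{2M}}{1+z^{2M}\phi(1/z)}=\phi(z)+\frac{z^{2M}\left[1-\phi(z)\phi(1/z)\right]}{1+z^{2M}\phi(1/z)}.\tag{9}$$

On the unit circle $\phi(1/z)=\overline{\phi(z)}$, so the first form gives $|h|=1$. In the second form, we expand the fraction as a geometric series, which converges because $|\phi|\le1/2$. It has real coefficients and contains only powers above $M$. Thus $h$ and $\phi$ have the same coefficients up to degree $M$, and

$$H_{\rm ss}=B/\Lambda.\tag{10}$$

The same series shows that $h$ is within $2^{1-m}$ of a polynomial of degree below $(2m+1)M$, for every $m\ge1$.

The factor $\Lambda$ will set the gain and the sensitivity to loss. With $v_j=z^{n_j}$, we have $F=v^TBv/2$ and $\|B\|\le2a$. Hence $|F|\le Na$, and we can always use

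$$\Lambda=3Na.\tag{11}$$

A smaller value is available at large $N$ if we replace $A_{jk}$ by $\epsilon_j\epsilon_kA_{jk}$ with suitable signs $\epsilon_j=\pm1$. The idea is that of selected mapping, which reduces peak power in multicarrier communication [18].

Choose the signs uniformly at random. For fixed $z$ and a fixed phase $\chi$, we have $\mathrm{Re}\,[e^{i\chi}F(z)]=\epsilon^TQ\epsilon$, where $Q_{jk}=\mathrm{Re}\,(e^{i\chi}v_jB_{jk}v_k)/2$. This matrix has zero diagonal, $\|Q\|\le a$, and $\|Q\|_F\le a\sqrt N/2$. If $\xi$ is a standard Gaussian vector with signs $\epsilon$, then $\mathbb E[\xi^TQ\xi\,|\,\epsilon]=(2/\pi)\epsilon^TQ\epsilon$. Jensen's inequality and $\mathrm{Tr}\,Q=0$ give

$$\ln\mathbb E\,e^{(2\lambda/\pi)\epsilon^TQ\epsilon}\le-\tfrac12\ln\det(I-2\lambda Q)\le\frac{\lambda^2\|Q\|_F^2}{1-2\lambda\|Q\|},\qquad 0<2\lambda\|Q\|<1.$$

By the Chernoff bound for this moment-generating function [19], $\epsilon^TQ\epsilon$ exceeds $\pi(\|Q\|_F\sqrt L+\|Q\|L)$ with probability at most $e^{-L}$.

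We apply this to two matrices $A$ at once, at $13M$ equally spaced points $z$ and eight equally spaced phases $\chi$. There are $1664N^2$ events. With $L=2\ln(60N)$, all the bounds hold together with probability above $1/2$. Bernstein's inequality, $\max|F'|\le M\max|F|$, shows that the largest sampled value is at least $(1-\pi/13)\cos(\pi/8)>2/3$ times $\max|F|$. Thus $2\max|F|\le3\pi a(\sqrt{NL}/2+L)$, and one sign pattern allows

$$\Lambda=5a\left(\sqrt{NL}+2L\right)\tag{12}$$

for both matrices. Such a pattern is found in fewer than two trials on average.

### 3.3. Generation of arbitrary pure Gaussian states

We now build the target from these couplings, first without loss. A zero-mean pure Gaussian state is specified by a complex symmetric matrix $Z=R+iU$ with $U>0$, through $(p-Zx)|\psi\rangle=0$. Its covariance matrix is [20]

$$V=\begin{pmatrix}U^{-1}&U^{-1}R\\RU^{-1}&U+RU^{-1}R\end{pmatrix}.$$

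We fix $\Gamma\ge1$ and consider all targets with $\|V\|\le\Gamma$, that is, with at most $10\log_{10}\Gamma$ dB of squeezing. Purity gives $V\ge I/\Gamma$. The diagonal blocks then imply $I/\Gamma\le U^{-1}\le\Gamma I$ and $\|R\|\le\Gamma$.

We first reduce the target to two shears. Let

$$S(A)=\begin{pmatrix}I&0\\A&I\end{pmatrix},\qquad J=\begin{pmatrix}0&-I\\I&0\end{pmatrix}.$$

They act as $Z\to Z+A$ and $Z\to-Z^{-1}$, respectively. Put $\nu=1/\Gamma$ and

$$A_1=(\nu U^{-1}-\nu^2I)^{1/2},\qquad A_2=R+A_1(A_1^2+\nu^2I)^{-1}.\tag{13}$$

Since $-(A_1+i\nu I)^{-1}=-A_1(A_1^2+\nu^2I)^{-1}+iU$, the operation $S(A_2)JS(A_1)$ takes the product state $i\nu I$ to the target. Moreover, $\|A_1\|\le1$ and $\|A_2\|\le\Gamma+1/(2\nu)$, so we can set $a=3\Gamma/2$.

Write $A_k=D_k+B_k$, with $D_k$ diagonal and $B_k$ off-diagonal, and let $H_k$ be the coupling matrix of Sec. 3.2 for $B_k$. Applying the same signs $\epsilon_j$ to $A_1$ and $A_2$ only shifts the phase of output pulse $j$ by $\pi$ when $\epsilon_j=-1$.

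Next, we make an exact shear from three OPAs. We apply $T(\rho)$, then the local shear $p\to p+\alpha x$ on all slots, and then $T(-\rho)$. By Eq. (5), $x$ is unchanged and $p\to p+\alpha e^{2\rho H}x$. For any $|\mu|<\kappa$, the choice $\tanh2\rho=\mu/\kappa$ and $\alpha=\sqrt{\kappa^2-\mu^2}$ gives

$$x\to x,\qquad p\to p+(\kappa I+\mu H)x.\tag{14}$$

We take $(\kappa,\mu)=(2,1)$. The three gains are then 2.4, 6.8, and 2.4 dB, independently of $N$ and the target.

The useful part of Eq. (14) is weakened by the factor $1/\Lambda$ in Eq. (10). To restore it, we set $g^2=\Lambda$ and define

$$E_\pm=\begin{pmatrix}g&0\\\pm g&1/g\end{pmatrix}.$$

On each signal slot, we use logical quadratures $(X,P)^T=E_-^{-1}(x,p)^T$ before the shear and $E_+^{-1}(x,p)^T$ after it. Explicitly, $X=x/g$ on both sides, while $P=g(p+x)$ before and $P=g(p-x)$ after. Equation (14) becomes

$$X\to X,\qquad P\to P+BX+gH_{\rm sa}x_{\rm a},\qquad x_{\rm a}\to x_{\rm a}.\tag{15}$$

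This is exactly $S(B)$, plus a noise term that involves only the ancilla $x$ quadratures. The shear leaves those quadratures unchanged, so squeezing them once protects both shears.

One more OPA supplies both $J$ and the diagonal part $D_2$. For $|d|\le a$, the matrix

$$K(d)=\begin{pmatrix}\dfrac{g^4+1}{g^2-d}&-g^2\\[2mm]-g^2&g^2-d\end{pmatrix}$$

is symmetric and positive definite with unit determinant, so a local stage can apply it. Direct multiplication gives

$$E_-^{-1}K(d)E_+=\begin{pmatrix}-d'&-1\\1-dd'&-d\end{pmatrix}=S(d)\,J\,S(d'),\qquad d'=-\frac{1+g^2d}{g^2-d}.\tag{16}$$

Both Eqs. (11) and (12) satisfy $g^2\ge3(1+a)$, which implies $|d'|\le g^2/2$. We use $d_j=(D_2)_{jj}$ on signal slot $j$ and write $D'=\mathrm{diag}(d'_j)$. The full chain is as follows.

| OPA | Operation |
|---|---|
| 1 | Prepares the signal slots in the logical product state $Z=D_1-D'+i\nu I$, and squeezes each ancilla to $\mathrm{Var}(x)=1/G$ |
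| 2–4 | Apply Eq. (14) with $H=H_1$ |
| 5 | Applies $K(d_j)$ to the signal slots and is unpumped on the ancillas |
| 6–8 | Apply Eq. (14) with $H=H_2$ |
| 9 | Applies $E_+^{-1}$ to the signal slots, together with a fixed phase shift |

OPA 1 can perform its task because every zero-mean pure single-mode Gaussian state is a squeezed vacuum. By Eqs. (15) and (16), OPAs 2–8 apply the logical operation

$$S(B_2)\,S(D_2)\,J\,S(D')\,S(B_1)=S(A_2)\,J\,S(B_1+D').$$

The rightmost factor takes the initial state to $A_1+i\nu I$, and the other two take it to the target. OPA 9 turns the logical quadratures into physical ones. The only error is the ancilla noise in Eq. (15), which vanishes as $G\to\infty$.

Finally, we cancel this noise at finite gain. We replace each three-OPA shear by seven OPAs:

1. Apply Eq. (14) with $(\kappa,\mu)=(4/3,\,1)$.
2. Apply $(x_{\rm a},p_{\rm a})\to(2x_{\rm a},\,p_{\rm a}/2)$ with a local stage that is unpumped on the signal slots.
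3. Apply Eq. (14) with the same $H$ and $(\kappa,\mu)=(2/3,\,-1/2)$.

The signal quadratures $x_{\rm s}$ are unchanged, and

$$p_{\rm s}\to p_{\rm s}+\left(2I+\tfrac12H_{\rm ss}\right)x_{\rm s}+H_{\rm sa}x_{\rm a}-\tfrac12H_{\rm sa}(2x_{\rm a}).\tag{17}$$

The ancilla terms cancel identically. With $g^2=2\Lambda$, the logical operation is $S(B)$ with no noise, and the ancillas need no initial squeezing. The rest of the chain is built as before.

Hence $1+7+1+7+1=17$ OPAs generate every target exactly. The passive elements and output modes depend only on $N$ and $\Gamma$, and the target enters only through the pumps.

### 3.4. Evaluation of loss tolerance and pump duration

We next bound the error of the nine-OPA chain with loss. We use $\|V_{\rm out}-V\|$, the largest error in the variance of any normalized combination of output quadratures.

Let $S_k$ be the lossless map from all quadratures just after OPA $k$ to the output signal quadratures. Let $V_0$ be the lossless output covariance, and put $\eta=1-\ell$. Each loss maps a covariance matrix $\sigma$ to $\eta\sigma+\ell I$, so

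$$V_{\rm out}=\eta^9V_0+\ell\sum_{k=1}^9\eta^{9-k}S_kS_k^T.\tag{18}$$

Take a unit vector $y=(y_X,y_P)$ of output coefficients. Put $y'=J^TS(A_2)^Ty$, which satisfies $|y'|\le b$ with $b=1+a\le5\Gamma/2$. By Eq. (15), the initial $x_{\rm a}$ enters this output combination with coefficient vector $g[(H_2)_{\rm as}y_P+(H_1)_{\rm as}y'_P]$. It is independent of the initial signal quadratures, and $\|H_k\|=1$. Therefore

$$\|V_0-V\|\le g^2(1+b)^2/G\le13\,\Gamma^2\Lambda/G.\tag{19}$$

For the loss terms, we first consider the end of each shear. The $2\times2$ matrices $E_+^{-1}$ and $S(d')E_+^{-1}$ have squared Frobenius norm at most $g^{-2}+9g^2/4+g^2\le4g^2$. Thus

$$|S_9^Ty|^2=1,\qquad|S_8^Ty|^2\le4g^2,\qquad|S_4^Ty|^2\le4g^2b^2+g^2,$$

where the last term is the ancilla component $g(H_2)_{\rm as}y_P$.

Each shear has four loss positions, counting the one just before it. The maps from these positions to the end of the shear are $I$, $T(-\rho)$, $T(-\rho)S(\sqrt3\,I)$, and $S(2I+H)$. On the eigenspaces $H=\pm1$, they reduce to $2\times2$ matrices. Their squared norms are at most $1$, $\sqrt3$, $4\sqrt3+1/\sqrt3$, and $11$, which add up to less than 22. Hence

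$$\sum_{k=1}^9|S_k^Ty|^2\le1+22(5+4b^2)g^2\le1+660\,\Gamma^2\Lambda.$$

The factor $\eta^9$ in Eq. (18) adds an error of at most $9\ell\Gamma$. Collecting the terms, we obtain

$$\boxed{\ \|V_{\rm out}-V\|\le\Gamma^2\Lambda\left(700\,\ell+\frac{13}{G}\right)\ }\tag{20}$$

for every pure target with $\|V\|\le\Gamma$. Here $\Lambda=9\Gamma N/2$ is always allowed. If $V$ is specified up to known $\pi$ phase shifts of the pulses, Eq. (12) allows

$$\Lambda=\tfrac{15}{2}\,\Gamma\left(\sqrt{NL}+2L\right)=O\!\left(\Gamma\sqrt{N\log N}\right).\tag{21}$$

The same argument applies to the 17-OPA chain. The maps inside a seven-OPA block have norms bounded by absolute constants, and Eq. (17) removes the ancilla terms between blocks. Its error is therefore at most $C\Gamma^2\Lambda\ell$, with an absolute constant $C$.

The $\pi$ shifts do not affect photon counting and only flip the signs of homodyne outcomes. They can also be removed optically. Every real $2\times2$ matrix with positive determinant is a product of five positive-definite symmetric matrices [21]. After normalizing the factors to unit determinant, five more local stages of fixed gain can apply $-I$ to any chosen slots. This changes the error bounds only by constant factors.

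Finally, we show that the pumps need not stay on forever. Take $\beta=M\tau^2$, and let $f$ be a smooth bump whose spectrum $\tilde f(\omega)$ decays as $e^{-c\sqrt{|\omega\tau|}}$. Each $S_k^Ty$ is a sum of signal-supported vectors multiplied by at most two matrices $H$. By the tail bound after Eq. (10), its part outside $O(M\log(1/\delta))$ slots has norm at most $\delta$ times a polynomial in the gains. Inside a coupling stage, the same mode is a periodic function times $\tilde f(t/\beta)$. Its part outside a window of length $O(M\tau\log^2(1/\delta))$ obeys the same bound.

We now switch the pumps off outside this window, one OPA at a time. The total change in $V_{\rm out}$ is again at most $\delta$ times a polynomial in the gains. For an additional error $\varepsilon$, the pumps therefore last $N^2\tau$, up to powers of $\log(N\Gamma G/\varepsilon)$. Their frequency excursions are of order $1/\tau$, up to the same factors.

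## 4. Conclusion & Discussion

We have shown that pump modulation alone gives a universal Gaussian light source at constant optical depth. Seventeen ideal OPAs generate every zero-mean pure $N$-mode Gaussian state exactly, and nine reach any accuracy, whereas one cannot even approximate all such states. Zero-mean mixed Gaussian states follow by generating a $2N$-mode purification and ignoring half of the pulses.

The loss scaling also improves on that of universal meshes and loops [11–13]. With $N$ lossy stages per pulse, their error is $[1-(1-\ell)^N](\Gamma-1)$ for a target with $\|V\|=\Gamma$. A small fixed error then requires $\ell=O(1/N)$. Equations (20) and (21) require only that $\ell$ and $1/G$ be of order $1/\sqrt{N\log N}$.

Two of the resources are nearly minimal. A constant number of OPAs needs order $N^2$ adjustable pump samples to cover an $N(N+1)$-dimensional family of states. In addition, $\sum_kh_k^2=1$ and Eq. (10) force $\Lambda\ge\|B\|_F/\sqrt2$. Within this encoding, the worst-case dependence on $N$ in Eq. (12) is thus optimal up to $\sqrt{\log N}$.

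Unitary-synthesis algorithms are a related route to small depth. Read as linear optics, they suggest networks with about $\sqrt N$ programmable phase masks [22] or, at constant error, polylogarithmically many [23]. Such networks put the modulators in the quantum path and need general fixed interferometers between them. The latter result guarantees only a quasi-polynomial number of modes. We claim no better loss exponent than theirs. What distinguishes the present source is its constant depth, exactness, and pump-only control, with nothing but dispersion and phase shifts between the OPAs.

The scheme is not yet competitive in the laboratory, for three reasons. First, the constants in Eq. (20) are large, so the proven loss advantage appears only at very large $N$. The 9% module loss reported in Ref. [1] is far too high. Second, the advantage concerns loss per component. The dispersive elements must provide delays of order $N^2\tau$, comparable to the total delay in a universal loop, and any loss proportional to that delay is also multiplied by $\Lambda$. Third, the largest power gain on the signal slots is of order $\Lambda^2$. This is logarithmic in $N$ in decibels, but pump depletion, phase noise, and finite phase-matching bandwidth, which our model omits, will limit it.

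It remains open how few OPAs are sufficient, and whether another encoding can beat the $\sqrt N$ loss scaling at constant depth with about $N^2$ slots.
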